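\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=32mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{assu}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\ep}{\epsilon}
\newcommand{\les}{\lesssim_\eta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Limiting laws with divergent spikes]{A Short Proof of the Limiting Laws for Sample Covariance Matrices with Divergent Spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Han and Pan proved a central limit theorem for the divergent spiked eigenvalues of a sample covariance matrix with an arbitrary bounded bulk and arbitrary population eigenvectors. We give a short proof based on one leave-one-out identity and Sylvester's law of inertia. It shows that each spiked eigenvalue fluctuates, to first order, like the sample variance of one linear combination of the underlying variables. The number of spikes may be $o(n^{1/2})$ instead of $o(n^{1/6})$. Asymptotic normality turns out to be equivalent to a Lindeberg condition, which the original proof uses tacitly. We also give a brief variational derivation of the Tracy--Widom law for the largest nonspiked eigenvalue from known results on the model without spikes.
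\end{abstract}

\maketitle

\section{Introduction}

Principal component analysis summarizes a data set through the top of the spectrum of its sample covariance matrix. In factor models a few population eigenvalues grow with the dimension while the others stay bounded, and inference requires the fluctuations of the sample eigenvalues on both sides of this gap. Cai, Han and Pan \cite{CHP} determined these fluctuations in considerable generality. The purpose of this paper is to obtain their limiting laws by a much shorter route.

\subsection{The Problem}

Let $X=(x_1,\dots,x_n)$ be a real $N\times n$ matrix with independent standardized entries, where $N=p+l\ge p$. For a deterministic $p\times N$ matrix $\Gamma$, put
\[
S_n=\frac1n\Gamma XX\tp\Gamma\tp ,\qquad \Gamma\tp\Gamma=\sum_{j=1}^p\mu_ju_ju_j\tp .
\]
Here $\mu_1\ge\dots\ge\mu_p\ge0$ are the population eigenvalues, and the $u_j\in\mathbb R^N$ are orthonormal right singular vectors of $\Gamma$. The first $K\ge1$ population eigenvalues are the spikes. Let $U_1$ be the matrix with rows $u_1\tp,\dots,u_K\tp$, and set
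\[
\Lambda_S=\diag(\mu_1,\dots,\mu_K),\qquad \Sigma_1=\sum_{j>K}\mu_ju_ju_j\tp,\qquad Z=\frac1{\sqrt n}U_1X .
\]
Denote the eigenvalues of $S_n$ by $\lambda_1\ge\lambda_2\ge\cdots$. The nonzero ones are also those of
\begin{equation}\label{dual}
\underline S_n=\frac1nX\tp\Sigma_1X+Z\tp\Lambda_SZ .
\end{equation}

The main theorem of \cite{CHP} (Theorem 2.2 there; we use the numbering of the 2017 preprint) says that $\sqrt n(\lambda_i-\theta_i)/\theta_i$ is asymptotically normal for $i\le K$, where
\begin{equation}\label{psi}
\theta_i=\psi(\mu_i),\qquad \psi(\mu)=\mu\Big(1+\frac1n\sum_{j>K}\frac{\mu_j}{\mu-\mu_j}\Big).
\end{equation}
There are two difficulties. The two summands in \eqref{dual} are dependent. Moreover, the spikes may diverge arbitrarily slowly, so no expansion of fixed order in $1/\mu_i$ locates $\lambda_i$ accurately enough.

\subsection{Our contributions}

We prove that, for a separated spike,
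\begin{equation}\label{lin}
\sqrt n\,\frac{\lambda_i-\theta_i}{\theta_i}=\frac1{\sqrt n}\sum_{k=1}^n\big((u_i\tp x_k)^2-1\big)+o_p(1),
\end{equation}
under hypotheses weaker than those of \cite{CHP}. The limit theorems for simple and multiple spikes then follow from the classical central limit theorem. The proof has three ingredients.
\begin{enumerate}
\item An exact leave-one-out identity for $X(z-W)^{-1}X\tp$, where $W$ is the rescaled first summand in \eqref{dual}. In the spiked directions it gives the fluctuations, and in the other directions it gives the centering \eqref{psi}.
\item A mean value formula that carries moment bounds from nonreal $z$, where the resolvent is always bounded, to the real point of interest.
\item A count of the eigenvalues above a deterministic level, so that no resolvent is evaluated at a random point.
\end{enumerate}

The proof in \cite{CHP} uses truncation, a martingale decomposition, a comparison with Gaussian data, a separate computation of the Gaussian mean, a preliminary consistency theorem, an estimate for the squared resolvent, and the expansion of a $K\times K$ determinant. None of these steps is needed here. The only random matrix result used for \eqref{lin} is the standard bound $\E\|X\|\le C\sqrt{N+n}$.

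For the largest nonspiked eigenvalue we rely, as \cite{CHP} does, on the known edge theory of the model without spikes. The passage to the spiked model is reduced to one matrix inequality.

\subsection{Background and related work}

The spiked model is due to Johnstone \cite{J01}. For bounded spikes, limits and fluctuations were found in \cite{BBP,BaS,P07,BY08}. Jiang and Bai \cite{JB} treated general populations by a four moment theorem, and Zhang, Zheng, Pan and Zhong \cite{ZZPZ} did so by a central limit theorem for quadratic forms parallel to that of \cite{CHP}. Divergent spikes with $u_j=e_j$ and subgaussian entries were studied by Wang and Fan \cite{WF} and by Diaconu \cite{Dia}. The latter paper assumes a flat bulk and $p$ comparable to $n$. It allows many more spikes than we do, and identifies $K=o(\sqrt n)$ as the range in which the other spikes do not affect the centering.

Our tools all have precedents. The reduction to a $K\times K$ matrix goes back to \cite{P07,BY08}. Inertia counts were used for perturbations of growing rank by Huang \cite{Hua} and Shmalo \cite{Shm}. The leave-one-out formulas are standard \cite{BS10}, and the covariance bound \eqref{cov} is the simplest case of fluctuation averaging \cite{EKYY,WWF}. Working with errors polynomial in $1/|\Im z|$ is familiar from Haagerup and Thorbj{\o}rnsen \cite{HT}, and multiplying by a factor that vanishes at the bad points of a contour is a classical device of complex analysis. The comparison of nonspiked eigenvalues with those of an unspiked matrix, known as eigenvalue sticking, was developed in \cite{KY13,BKYY}. What we add is a way of combining these tools that makes the steps listed above unnecessary.

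\subsection{Organization of the paper}

Section \ref{sec:results} contains the assumptions and the theorems. Section \ref{sec:proofs} contains the proofs, beginning with the resolvent estimate.

\section{Asymptotics for the Spiked and Nonspiked Eigenvalues}\label{sec:results}

We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. For a real symmetric matrix $M$, $\lambda_k(M)$ is its $k$th largest eigenvalue and $n_+(M)$ is its number of positive eigenvalues. Positive constants $c,C$ may change from line to line. All other quantities, including the law of $x_1$, may depend on $n$. Throughout, $H=XX\tp/n$.

\begin{assu}\label{A1}
The columns $x_k$ are i.i.d. Their entries are independent, with $\E x_{jk}=0$, $\E x_{jk}^2=1$ and $\E x_{jk}^4=\gamma_{4j}\le C$.
\end{assu}

\begin{assu}\label{A2}
$K=o(\sqrt n)$ and $\kappa:=(1+N/n)\,\mu_{K+1}/\mu_K\to0$.
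\end{assu}

In \cite{CHP} it is assumed that $l=o(p)$, $\mu_{K+1}\le C$ and $K=o(n^{1/6})$, together with one of two conditions. The first includes $p\ge cn$ and $K^2p/(n\mu_K)\to0$. The second includes $p/n\to0$ and $\mu_K\to\infty$. Each implies Assumption \ref{A2}.

\subsection{Fluctuations of the spiked eigenvalues}

Fix an integer $m\ge1$ and a constant $c_0>1$. Call $J=\{r+1,\dots,r+m\}\subset\{1,\dots,K\}$ a \emph{separated group} with value $\alpha$ if $\mu_j=\alpha$ for $j\in J$ and $\mu_j/\alpha\notin(1/c_0,c_0)$ for all other $j\le K$. The position $r$ may depend on $n$. Let $U_J$ have rows $u_j\tp$, $j\in J$, and put
\[
R_J=\sqrt n\,(U_JHU_J\tp-I_m).
\]

\begin{thm}\label{expansion}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Let $J$ be a separated group with value $\alpha$, and let $\theta=\psi(\alpha)$. Then
\[
\sqrt n\,\frac{\lambda_{r+k}-\theta}{\theta}=\lambda_k(R_J)+o_p(1),\qquad k=1,\dots,m .
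\]
\end{thm}

For $m=1$ this is \eqref{lin}. The Lindeberg condition for the sum in \eqref{lin} reads
\begin{equation}\label{L}
\E\big[(u_i\tp x_1)^4\,1\{|u_i\tp x_1|>\delta n^{1/4}\}\big]\to0\quad\text{for every }\delta>0 .
\end{equation}
The next result contains Theorems 2.2 and 2.3 of \cite{CHP}.

\begin{thm}\label{clt}
Suppose that Assumptions \ref{A1} and \ref{A2} hold.

\textup{(a)} Assume that $\mu_{j-1}/\mu_j\ge c_0$ for $2\le j\le K$, and that for the indices considered the limits
\[
\sigma_i^2=2+\lim_{n}\sum_{s=1}^N(\gamma_{4s}-3)u_{is}^4,\qquad
\sigma_{ij}=\lim_{n}\sum_{s=1}^N(\gamma_{4s}-3)u_{is}^2u_{js}^2\quad(i\ne j)
\]
exist. Then, for $i\le K$,
\[
\sqrt n\,\frac{\lambda_i-\theta_i}{\theta_i}\stackrel{D}{\longrightarrow}\mathcal N(0,\sigma_i^2)
\]
if and only if \eqref{L} holds. If $q$ is fixed and \eqref{L} holds for $i=1,\dots,q$, then these $q$ variables converge jointly to a centered normal vector with variances $\sigma_i^2$ and covariances $\sigma_{ij}$.

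\textup{(b)} Let $J$ and $\theta$ be as in Theorem \ref{expansion}. Assume \eqref{L} for $i\in J$, and assume that the covariances of the entries of $U_Jx_1x_1\tp U_J\tp$ converge. Then $(\sqrt n(\lambda_{r+k}-\theta)/\theta)_{k\le m}$ converges in distribution to the ordered eigenvalues of a centered symmetric Gaussian matrix with the limiting covariances.
\end{thm}

\begin{rmk}\label{ui}
Condition \eqref{L} holds for all unit vectors when the variables $x_{j1}^4$ are uniformly integrable. This covers entries with one fixed law and a finite fourth moment, as well as entries with bounded moments of order $4+\delta$. Indeed, write $x_1=x'+x''$, where $x'$ is obtained by truncating the entries at a large constant level and centering them. For a unit vector $u$, the moment $\E(u\tp x')^6$ is bounded in terms of that level, while $\E(u\tp x'')^4\le4\max_j\E (x_j'')^4$ is small. Hence the variables $(u\tp x_1)^4$ are uniformly integrable.
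\end{rmk}

\begin{rmk}
Condition \eqref{L} is not stated in \cite{CHP}, but it is needed there when the central limit theorem is applied to $(u_i\tp x_k)^2$, whose law changes with $n$. It does not follow from Assumption \ref{A1}. Take $N=p=n$, $K=1$ and $\Gamma=\diag(1,\dots,1,\sqrt n)$. Let $x_{jk}$ be symmetric, with $x_{jk}^2=j$ with probability $j^{-2}$ and $x_{jk}^2=j/(j+1)$ otherwise. Then $\gamma_{4j}=2j/(j+1)$ and $\sigma_1^2=1$. Yet the normalized sum in \eqref{lin} equals $-\sqrt n/(n+1)$ with probability tending to one, so the limit is $0$. Thus \eqref{L} is a necessary correction to the statement in \cite{CHP}, and Theorem \ref{clt}(a) gives the normal limit in every case where it is true.
\end{rmk}

Theorem \ref{expansion} rests on the following estimate, which takes the place of the central limit theorem for quadratic forms in \cite{CHP}. For a deterministic positive semidefinite $N\times N$ matrix $T$, define
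\begin{gather*}
W=\frac1nX\tp TX,\qquad P(z)=\frac1nX(z-W)^{-1}X\tp,\qquad \tau(z)=\frac1n\tr\big(T+TP(z)T\big),\\
F(z)=\big(z-\tau(z)\big)P(z)-H-P(z)T .
\end{gather*}

\begin{thm}\label{key}
Suppose that Assumption \ref{A1} holds and that $\ep:=(1+N/n)\|T\|\le1$. Let $\Omega=\{\|W\|\le1/4\}$. For all deterministic real matrices $A,B$ with $N$ columns,
\[
\E\big[\|AF(1)B\tp\|_F\,1_\Omega\big]\le C\sqrt{\ep/n}\;\|A\|_F\|B\|_F .
\]
\end{thm}

\subsection{The largest nonspiked eigenvalue}

For a nonzero positive semidefinite matrix $M$, let $d(M)$ be the unique root in $(0,1/\|M\|)$ of
\begin{equation}\label{d}
\frac1n\sum_j\Big(\frac{\lambda_j(M)\,d}{1-\lambda_j(M)\,d}\Big)^2=1 .
\end{equation}
Put $d=d(\Sigma_1)$. Then $\gamma_+=\psi(1/d)$ is the right edge of the Marchenko--Pastur law associated with $X\tp\Sigma_1X/n$, and $-d$ is the value of its Stieltjes transform at that edge. Let $\nu_i=\lambda_i(X\tp\Sigma_1X/n)$.

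\begin{assu}\label{A3}
$cn\le p\le N\le Cn$, $\ \E|x_{jk}|^q\le C_q$ for every $q$, $\ \Sigma_1\ne0$, and $\limsup_n\mu_{K+1}d<1$.
\end{assu}

\begin{thm}\label{tw}
Suppose that Assumptions \ref{A1}--\ref{A3} hold, and fix $\delta>0$. With probability $1-O(K^2/n)$,
\[
0\le\nu_i-\lambda_{K+i}\le\mu_{K+1}Kn^{-1+\delta}\qquad\text{for all }1\le i\le\log n .
\]
\end{thm}

For $K=o(n^{1/6})$ and $\mu_{K+1}\le C$, this improves the bound $n^{-2/3-c}$ of \cite[Theorem 2.5]{CHP}. Under Assumption \ref{A3} it is known \cite{LS,KY17} that $n^{2/3}(\nu_1-\gamma_+)/\varsigma_n$ converges to the Type-1 Tracy--Widom law, where
\[
\varsigma_n^3=d^{-3}\Big(1+\frac1n\sum_{j>K}\Big(\frac{\mu_jd}{1-\mu_jd}\Big)^3\Big)\ge\mu_{K+1}^3 .
\]
By Theorem \ref{tw}, $n^{2/3}(\lambda_{K+1}-\gamma_+)/\varsigma_n$ has the same limit whenever $K\le n^{1/3-c}$.

\section{Proofs}\label{sec:proofs}

For a random scalar, vector or matrix $M$, write $\|M\|_{L^q}=(\E\|M\|_F^q)^{1/q}$. Let $M$ be a complex matrix independent of $x_k$, square in the first inequality below, and let $B$ be deterministic. Under Assumption \ref{A1},
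\begin{equation}\label{mom}
\begin{gathered}
\|x_k\tp Mx_k-\tr M\|_{L^2}\le C\|M\|_{L^2},\qquad \|Mx_k\|_{L^4}\le C\|M\|_{L^4},\\
\|M(x_kx_k\tp-I)B\tp\|_{L^2}\le C\|M\|_{L^2}\|B\|_F .
\end{gathered}
\end{equation}
To see this, condition on $M$. The first inequality follows by expanding the square. The second is the first applied to $M^*M$. The third follows from the second and the Cauchy--Schwarz inequality.

\subsection{Proof of Theorem \ref{key}}

We may assume that $\|A\|_F=\|B\|_F=1$. In the first two steps $z$ lies on the circle $|z-1|=1/2$, and $\eta=|\Im z|>0$. The notation $f\les g$ means $f\le C\eta^{-h}g$ for an absolute integer $h$.

\subsubsection*{Step 1: An identity}
Let $G=(z-W)^{-1}$ and $g_k=G_{kk}$. Let $X_k$ be $X$ with its $k$th column deleted, and build $G_k$ and $P_k$ from $X_k$, keeping the normalization $1/n$. Define $P_{jk}$ likewise by deleting two columns. Put
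\[
Q_k=T+TP_kT,\qquad \tau_k=\frac1nx_k\tp Q_kx_k,\qquad y_k=(I+P_kT)x_k .
\]
With the index $k$ listed first, block inversion gives
\[
G=\begin{pmatrix}0&0\\0&G_k\end{pmatrix}+g_kvv\tp,\qquad v=\begin{pmatrix}1\\ G_kX_k\tp Tx_k/n\end{pmatrix},\qquad g_k=\frac1{z-\tau_k}.
\]
Since $Xv=y_k$, we obtain
\begin{equation}\label{loo}
XGe_k=g_ky_k,\qquad P-P_k=\frac1ng_ky_ky_k\tp .
\end{equation}
In particular $P=\frac1n\sum_kg_ky_kx_k\tp$. Multiply by $z-\tau$, and use $(z-\tau)g_k=1+(\tau_k-\tau)g_k$ and $y_kx_k\tp=x_kx_k\tp+P_kTx_kx_k\tp$. The result is
\begin{equation}\label{id}
F=\frac1n\sum_k(\tau_k-\tau)g_ky_kx_k\tp+\frac1n\sum_k(P_k-P)T+\frac1n\sum_kP_kT(x_kx_k\tp-I).
\end{equation}

\subsubsection*{Step 2: Bounds off the real axis}
Write $W=Y\tp Y$ with $Y=T^{1/2}X/\sqrt n$. For $w\ge0$ we have $(1+w)/|z-w|\le C/\eta$. The singular value decomposition of $Y$ therefore gives the deterministic bounds
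\[
\|G\|+\|GY\tp\|+\|YGY\tp\|\les1 .
\]
In particular $|g_k|\les1$. The same bounds hold for $G_k$ and $Y_k=T^{1/2}X_k/\sqrt n$. Now
\[
Q_k=T^{1/2}(I+Y_kG_kY_k\tp)T^{1/2},\qquad AP_kT=\frac{AX_k}{\sqrt n}\,G_kY_k\tp\,T^{1/2}.
\]
Also $\|AX_k\|_F^2/n=\frac1n\sum_{j\ne k}\|Ax_j\|^2$ is bounded in $L^2$ by \eqref{mom}. Hence
\begin{equation}\label{b1}
\|Q_k\|_F\les\sqrt N\|T\|\le\ep\sqrt n,\qquad \|AP_kT\|_{L^4}\les\sqrt\ep .
\end{equation}
As $Ay_k=(A+AP_kT)x_k$ and $Ty_k=Q_kx_k$, \eqref{mom} yields
\[
\|Ay_k\|_{L^4}\les1,\qquad \|Ty_k\|_{L^4}\les\ep\sqrt n .
\]
By \eqref{loo},
\[
\tau_k-\tau=\frac{x_k\tp Q_kx_k-\tr Q_k}n-\frac{g_k}{n^2}(Ty_k)\tp(Ty_k),\qquad A(P-P_k)T=\frac{g_k}n(Ay_k)(Ty_k)\tp,
\]
and therefore
\begin{equation}\label{b2}
\|\tau_k-\tau\|_{L^2}\les\frac\ep{\sqrt n},\qquad \|A(P-P_k)T\|_{L^2}\les\frac\ep{\sqrt n}.
\end{equation}
The same argument with $X_k$ in place of $X$ gives $\|A(P_k-P_{jk})T\|_{L^2}\les\ep/\sqrt n$ for $j\ne k$.

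Multiply \eqref{id} by $A$ on the left and by $B\tp$ on the right. By \eqref{b2} and H\"older's inequality, the first two averages have $L^1$ norm $\les\ep/\sqrt n$. The third is the average of
\[
D_k=AP_kT(x_kx_k\tp-I)B\tp ,
\]
and $\|D_k\|_{L^2}\les\sqrt\ep$ by \eqref{mom} and \eqref{b1}. For $j\ne k$, let $D_k^{(j)}$ be $D_k$ with $P_{jk}$ in place of $P_k$. It does not depend on $x_j$, while $D_j$ and $D_j^{(k)}$ have mean zero when $x_j$ alone is integrated. The same holds with $j$ and $k$ exchanged. Thus, for the Frobenius inner product,
\begin{equation}\label{cov}
|\E\langle D_k,D_j\rangle|=\big|\E\langle D_k-D_k^{(j)},\,D_j-D_j^{(k)}\rangle\big|\les\frac{\ep^2}n ,
\end{equation}
where we used the last inequality in \eqref{mom} and the bound on $A(P_k-P_{jk})T$. It follows that $\|\frac1n\sum_kD_k\|_{L^2}^2\les\ep/n$. Altogether, for an absolute integer $h$,
\begin{equation}\label{off}
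\E\|AF(z)B\tp\|_F\le C\eta^{-h}\sqrt{\ep/n}.
\end{equation}

\subsubsection*{Step 3: Return to the real axis}
On $\Omega$, the function $F$ is holomorphic in a neighborhood of the disc $|z-1|\le1/2$. The mean value property of $(1-w^2)^hF(1+w/2)$ gives
\[
F(1)=\frac1{2\pi}\int_0^{2\pi}(1-e^{2\mathrm i\varphi})^h\,F\big(1+\tfrac12e^{\mathrm i\varphi}\big)\,d\varphi\qquad\text{on }\Omega .
\]
At $z=1+\frac12e^{\mathrm i\varphi}$ we have $|1-e^{2\mathrm i\varphi}|=4\eta$, so the weight cancels the factor $\eta^{-h}$ in \eqref{off}. Taking norms and expectations proves the theorem. \qed

\subsection{Proof of Theorem \ref{expansion}}

By \eqref{psi} and Assumption \ref{A2}, uniformly in $\mu\ge\mu_K/2$,
\begin{equation}\label{psi2}
\frac{\psi(\mu)}\mu=1+O(\kappa),\qquad \psi'(\mu)=1-\frac1n\sum_{j>K}\frac{\mu_j^2}{(\mu-\mu_j)^2}=1+O(\kappa^2).
\end{equation}
Fix $s\in\mathbb R$. We shall count the eigenvalues of $S_n$ above the deterministic level
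\[
t=\theta(1+s/\sqrt n).
\]
Apply Theorem \ref{key} with $T=\Sigma_1/t$. Since $t/\alpha\to1$, we have $\ep=O(\kappa)\to0$.

Lata{\l}a's inequality \cite{Lat} states that a matrix with independent centered entries satisfies
\[
\E\|X\|\le C\Big(\max_j\big(\textstyle\sum_k\E x_{jk}^2\big)^{1/2}+\max_k\big(\sum_j\E x_{jk}^2\big)^{1/2}+\big(\sum_{j,k}\E x_{jk}^4\big)^{1/4}\Big).
\]
Here the right side is at most $C\sqrt{N+n}$. Thus $\|W\|\le\|T\|\|X\|^2/n=O_p(\ep)$, and $\PP(\Omega)\to1$.

From now on we work on $\Omega$, take $n$ large, and evaluate $P,\tau,F$ at $z=1$. Put $a=1-\tau$ and $\Phi=H-I+F$. The definition of $F$ reads
\begin{equation}\label{master}
P(aI-T)=I+\Phi .
\end{equation}
Since $0\le T+TPT\le\frac43T$, we have $1-\frac43\ep\le a\le1$. The matrix $H-I$ is an average of $n$ independent centered matrices, so \eqref{mom} and Theorem \ref{key} give
\begin{equation}\label{phi}
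\E\big[\|A\Phi B\tp\|_F1_\Omega\big]\le Cn^{-1/2}\|A\|_F\|B\|_F .
\end{equation}

\subsubsection*{Step 1: The nonspiked directions determine $a$}
For $j>K$, the vector $u_j$ is an eigenvector of $T$ with eigenvalue $t_j=\mu_j/t$. By \eqref{master},
\[
u_j\tp Pu_j=\frac{1+u_j\tp\Phi u_j}{a-t_j}.
\]
Substituting this into the definition of $\tau$, we get
\[
1=a+\frac1n\sum_{j>K}\big(t_j+t_j^2\,u_j\tp Pu_j\big)=\frac{\psi(at)}t+\frac1n\sum_{j>K}\frac{t_j^2}{a-t_j}\,u_j\tp\Phi u_j .
\]
We have $a-t_j\ge1/2$ and $\frac1n\sum_jt_j^2\le\ep^2$, so the last term is $o_p(n^{-1/2})$ by \eqref{phi}. Hence $\psi(at)-\psi(\alpha)=\theta(s+o_p(1))/\sqrt n$. By \eqref{psi2} and the mean value theorem,
\begin{equation}\label{a}
\frac{at}\alpha=1+\frac{s+o_p(1)}{\sqrt n}.
\end{equation}

\subsubsection*{Step 2: The spiked directions determine the count}
The matrix $I-W$ is positive definite. Put $L=(\Lambda_S/t)^{1/2}Z(I-W)^{-1/2}$. By \eqref{dual} and Sylvester's law of inertia,
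\[
\#\{j:\lambda_j>t\}=n_+(L\tp L-I_n)=n_+(LL\tp-I_K)=n_+(U_1PU_1\tp-t\Lambda_S^{-1}).
\]
Multiply the last matrix by $a>0$. Since $TU_1\tp=0$, \eqref{master} shows that
\[
\#\{j:\lambda_j>t\}=n_+(M),\qquad M=I_K-at\Lambda_S^{-1}+U_1\Phi U_1\tp .
\]
By \eqref{phi}, Theorem \ref{key} and $K=o(\sqrt n)$,
\begin{gather*}
\|U_1\Phi U_1\tp\|_F=O_p(K/\sqrt n)=o_p(1),\qquad \|U_J\Phi U_1\tp\|_F^2=O_p(K/n)=o_p(n^{-1/2}),\\
\sqrt n\,U_J\Phi U_J\tp=R_J+o_p(1).
\end{gather*}

Split the symmetric matrix $M$ into blocks indexed by $J$ and $J'=\{1,\dots,K\}\setminus J$. By \eqref{a} and separation, with probability tending to one the number $1-at/\mu_j$ is at least $c$ for all $j\le r$, and at most $-c$ for all $r+m<j\le K$. By Weyl's inequality, again with probability tending to one, $M_{J'J'}$ has exactly $r$ positive eigenvalues and $\|M_{J'J'}^{-1}\|\le2/c$. Its Schur complement is
\[
M_{JJ}-M_{JJ'}M_{J'J'}^{-1}M_{J'J}=n^{-1/2}\big(R_J-sI_m+o_p(1)\big),
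\]
by \eqref{a} and the three estimates above. A second use of Sylvester's law gives
\[
n_+(M)=r+n_+\big(R_J-sI_m+o_p(1)\big).
\]

Write $\ell_k=\sqrt n(\lambda_{r+k}-\theta)/\theta$. We have shown that for each fixed $s$, with probability tending to one,
\begin{equation}\label{iff}
\ell_k>s\iff\lambda_k(R_J)+o_p(1)>s .
\end{equation}
The matrices $R_J$ are bounded in $L^2$. Given $\delta>0$, choose $b$ such that $\PP(\|R_J\|>b)\le\delta$, and apply \eqref{iff} at the finitely many points of $\delta\mathbb Z\cap[-b-2\delta,b+2\delta]$. For large $n$ this gives $|\ell_k-\lambda_k(R_J)|\le2\delta$ with probability at least $1-2\delta$. \qed

\subsection{Proof of Theorem \ref{clt}}

The entries of $R_J$ are normalized sums of $n$ i.i.d.\ centered copies of $(u_i\tp x_1)(u_j\tp x_1)$, with $i,j\in J$. Expanding the products gives
\[
\Cov\big((u_i\tp x_1)^2,(u_j\tp x_1)^2\big)=2\delta_{ij}+\sum_s(\gamma_{4s}-3)u_{is}^2u_{js}^2 .
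\]
Condition \eqref{L} for finitely many indices implies the Lindeberg condition for the array of all their centered pairwise products. In (a), every singleton is a separated group. The convergence statements in (a) and (b) therefore follow from Theorem \ref{expansion}, the multivariate Lindeberg theorem and the continuity of ordered eigenvalues.

Conversely, suppose that the normal limit in (a) holds for the index $i$. If $\sigma_i>0$, then \eqref{L} follows from \eqref{lin} and Feller's converse to the Lindeberg theorem. If $\sigma_i=0$, then $(u_i\tp x_1)^2\to1$ in $L^2$, and \eqref{L} is immediate. \qed

\subsection{Proof of Theorem \ref{tw}}

We use rigidity and isotropic delocalization at the right edge of a model without spikes. These are due to Knowles and Yin \cite[Section 3]{KY17}; for a formulation that assumes only the edge condition below, see \cite[Theorem 3.8 and Lemma 3.9]{Yang}, with the second covariance factor equal to the identity.

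\smallskip
\noindent\textbf{Known result.} \emph{Let $X$ satisfy Assumption \ref{A1}, with $cn\le N\le Cn$ and uniformly bounded moments of each order. Let $\Sigma_*$ be deterministic and positive semidefinite, with $\|\Sigma_*\|=1$, at least $cN$ eigenvalues exceeding $c$, and $d(\Sigma_*)\le1-c$. Let $\nu_j^*$ and $\xi_j$ be the ordered eigenvalues and unit eigenvectors of $\Sigma_*^{1/2}H\Sigma_*^{1/2}$. For fixed $\delta,D>0$ and $n\ge n_0(\delta,D)$, and for each deterministic unit vector $u$, with probability at least $1-n^{-D}$,}
\begin{equation}\label{deloc}
0<\nu_j^*\le C,\qquad (u\tp\xi_j)^2\le n^{-1+\delta/2}\qquad(1\le j\le\log n).
\end{equation}

\smallskip
By scaling, assume that $\mu_{K+1}=1$, so that $\mu_K\to\infty$. Lower all the spikes to $1$, that is, put $\Sigma_*=\Sigma_1+U_1\tp U_1$. This adds positive terms to the left side of \eqref{d}, so $d(\Sigma_*)\le d\le1-c$. Equation \eqref{d} for $\Sigma_1$ also gives $\sum_{j>K}\mu_j^2\ge cn$, so a positive proportion of the eigenvalues of $\Sigma_*$ is bounded away from zero. Hence \eqref{deloc} applies to each of $u_1,\dots,u_K$.

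Let $\zeta_j$ be orthonormal eigenvectors of $W_*=X\tp\Sigma_*X/n$, with $\Sigma_*^{1/2}X\zeta_j=\sqrt{n\nu_j^*}\,\xi_j$. Since $U_1\Sigma_*^{1/2}=U_1$, we have $Z\zeta_j=\sqrt{\nu_j^*}\,U_1\xi_j$. Also $\E\|ZZ\tp-I\|_F^2\le CK^2/n$ by \eqref{mom}. Thus, with probability $1-O(K^2/n)$, for all $i\le\log n$ the matrix $\zeta=(\zeta_1,\dots,\zeta_i)$ satisfies
\[
\beta:=\|Z\zeta\|^2\le CKn^{-1+\delta/2}\log n,\qquad ZZ\tp\ge\tfrac12I,\qquad 4\nu_1^*\le C\le\mu_K-1 .
\]
On this event,
\[
\underline S_n=W_*+Z\tp(\Lambda_S-I)Z\ \ge\ \nu_i^*\big(\zeta\zeta\tp+4Z\tp Z\big).
\]
For $v\in\mathbb R^i$ and $w\in\mathbb R^K$,
\[
\|\zeta v+2Z\tp w\|^2\ge\|v\|^2-4\sqrt\beta\,\|v\|\|w\|+2\|w\|^2\ge(1-4\beta)\|v\|^2+\|w\|^2 .
\]
So all $K+i$ squared singular values of the matrix $(\zeta,\,2Z\tp)$ are at least $1-4\beta$. Consequently $\lambda_{K+i}\ge(1-4\beta)\nu_i^*$.

In the other direction, the second summand in \eqref{dual} has rank at most $K$, and $\Sigma_1\le\Sigma_*$. Therefore
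\[
(1-4\beta)\nu_i^*\le\lambda_{K+i}\le\nu_i\le\nu_i^* .
\]
Hence $0\le\nu_i-\lambda_{K+i}\le4\beta\nu_i^*\le Kn^{-1+\delta}$ for large $n$. \qed

\end{document}
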